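\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\embolden}[1]{\textbf{#1}}

\begin{document}

\title[Plurality is Stablest Among Neutral Rules]{Plurality is Stablest Among Neutral Rules, Uniformly in the Number of Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
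A voting rule is neutral if renaming the candidates renames the winner. We prove the Plurality is Stablest Conjecture for neutral rules with $m$ candidates and correlation $\rho$ in two ranges:
\begin{itemize}
\item[(i)] every $m\geq2$ and all $0<\rho<\rho_0$;
\item[(ii)] every $m\geq m_0$ and all $0<\rho\leq1-(\log m)^{-1/7}$.
\end{itemize}
Here $\rho_0>0$ and $m_0$ are absolute constants. Both statements are false without neutrality, by recent work of Lu. Lu also treated neutral rules when $\rho$ is fixed and $m$ is large in terms of $\rho$; our contribution is uniformity as $\rho\to0$ and as $\rho\to1$. The proof combines a conditional form of Border's inequality from auction theory with a spectral bound for the second variation of noise stability at the regular simplex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An Informal Introduction}

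Suppose $n$ voters choose independently and uniformly among $m$ candidates, and a \textbf{voting rule} picks the winner. Each ballot is then kept with probability $\rho$, and is otherwise replaced by a random ballot. Which rule is most likely to pick the same winner again? We restrict attention to rules under which no voter has much influence and all candidates win equally often.

For two candidates, majority is the answer \cite{MOO}. For more candidates, plurality was conjectured to be the answer \cite{KKMO,IM}. Equal winning probabilities are needed here \cite{HMN}, and the limit $\rho\to1$ corresponds to the Gaussian multi-bubble theorem \cite{MN}. For three candidates, Heilman and Tarter \cite{HT} proved the conjecture when $0<\rho<\rho_0$, and Heilman \cite{H26} extended this to $\rho\leq2/5$.

One would like such a theorem for every $m$, with one constant $\rho_0$. Lu \cite{Lu} showed that there is none. For large $m$, plurality stops being optimal at a correlation asymptotic to $\log2/\log\log m$. The better rules single out a candidate, who wins when nobody else does well. So they violate \textbf{neutrality}, the standard axiom that renaming the candidates should only rename the winner. Under this axiom, one constant does suffice.

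\begin{theorem}[\embolden{Main Result, Informal Version}]
There is $\rho_0>0$ such that, for any number of candidates and any $0<\rho<\rho_0$, plurality is the stablest neutral rule with small influences. For large $m$, the same holds for all $0<\rho\leq1-(\log m)^{-1/7}$.
\end{theorem}

\subsection{More Formal Introduction}

We write $\gamma$ for the standard Gaussian measure in any dimension, and $T_\rho g(x)=\int g(\rho x+\sqrt{1-\rho^2}\,y)\,\d\gamma(y)$. Put
$$[g,h]_\rho=\int g\,T_\rho h\,\d\gamma,\qquad [g]_\rho=[g,g]_\rho^{1/2}.$$
Let $\Delta_m\subseteq\R^m$ be the set of probability vectors. A permutation $\pi$ of $\{1,\ldots,m\}$ acts on $X=(X_1,\ldots,X_m)\in(\R^k)^m$ by $(\pi X)_{\pi(i)}=X_i$.

\begin{definition}[\embolden{Neutral Gaussian Rule}]
A measurable $f\colon(\R^k)^m\to\Delta_m$ is \textit{neutral} if $f_{\pi(i)}(\pi X)=f_i(X)$ almost everywhere, for all $i$ and $\pi$. Its \textit{noise stability} is $\Stab_\rho f=\sum_{i=1}^m[f_i]_\rho^2$.
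\end{definition}

For $v\in\R^k\setminus\{0\}$, let $P^v_i$ indicate that $\langle X_i,v\rangle$ is the largest of $\langle X_1,v\rangle,\ldots,\langle X_m,v\rangle$. Then $P^v$ is a partition into cones over a regular simplex. Its stability $s_m(\rho)=\Stab_\rho P^v$ depends on neither $k$ nor $v$. The Standard Simplex Conjecture \cite{IM} predicted that $\Stab_\rho f\leq s_m(\rho)$ whenever each $f_i$ has mean $1/m$. We record what Lu proved about it.

\begin{theorem}[\embolden{Lu}, {\cite[Theorems 1.3, 8.1, 22.1 and Corollary 1.4]{Lu}}]\label{lu}\
\begin{itemize}
\item[(a)] The prediction holds if $m\geq4$ and $0<\rho\leq1/(4096\,m\log^2m)$.
\item[(b)] For large $m$, it holds for $0<\rho\leq r_m$ and fails for $r_m<\rho<b_m$, where $r_m\sim\log2/\log\log m$ and $1-b_m=O((\log m)^{-1/2})$.
\item[(c)] For each fixed $\rho\in(0,1)$ and all sufficiently large $m$, it holds for rules equivariant under a group that is transitive on unordered pairs of labels.
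\end{itemize}
\end{theorem}

\subsection{Plurality is Stablest Conjecture}

Let $\omega$ be uniform in $\{1,\ldots,m\}^n$. Form $\omega'$ by resampling each coordinate independently with probability $1-\rho$. For $f\colon\{1,\ldots,m\}^n\to\Delta_m$, define $S_\rho f=\E\langle f(\omega),f(\omega')\rangle$ and $\mathrm{Inf}_l(f_i)=\E\,\mathrm{Var}_{\omega_l}f_i$. We call $f$ \textbf{neutral} if $f_{\pi(i)}(\pi(\omega_1),\ldots,\pi(\omega_n))=f_i(\omega)$ for all $i,\pi,\omega$. Let $\mathrm{PLUR}_{m,n}$ choose the candidate with the most votes, sharing ties equally. By the central limit theorem, $S_\rho\mathrm{PLUR}_{m,n}\to s_m(\rho)$ as $n\to\infty$.

\begin{conj}[\embolden{Plurality is Stablest, Neutral Version}]\label{pis}
Let $m\geq2$, $0<\rho<1$ and $\epsilon>0$. There is $\tau>0$ such that, for all $n$, every neutral $f\colon\{1,\ldots,m\}^n\to\Delta_m$ with $\max_{i,l}\mathrm{Inf}_l(f_i)\leq\tau$ satisfies $S_\rho f\leq s_m(\rho)+\epsilon$.
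\end{conj}

\subsection{Our Contribution}

\begin{theorem}[\embolden{Main Theorem, Gaussian Version}]\label{main}
There is an absolute constant $m_0$ with the following property. Let $m\geq m_0$, $k\geq1$ and
$$0<\rho\leq1-(\log m)^{-1/7}.$$
Then every neutral $f\colon(\R^k)^m\to\Delta_m$ satisfies $\Stab_\rho f\leq s_m(\rho)$. Equality holds if and only if $f=P^v$ almost everywhere for some $v$.
\end{theorem}

\begin{theorem}[\embolden{Main Theorem, Discrete Version}]\label{maind}
Conjecture \ref{pis} holds for $m\geq m_0$ and $0<\rho\leq1-(\log m)^{-1/7}$. Moreover, there is an absolute constant $\rho_0>0$ such that it holds for every $m\geq2$ and every $0<\rho<\rho_0$.
\end{theorem}

The closest earlier result is Theorem \ref{lu}(c). It contains the case of Theorem \ref{main} in which $\rho$ is fixed and $m\to\infty$, and it allows more general symmetry groups. It does not give a constant $\rho_0$, since that requires correlations tending to zero more slowly than $r_m$. The new parts of Theorem \ref{main} are this range, the range where $\rho\to1$ as $m$ grows, and the threshold $m\geq\max(m_0,\exp((1-\rho)^{-7}))$. Our proof of Theorem \ref{main} does not use \cite{Lu}.

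We fall short of Conjecture \ref{pis} in full. In particular, we do not settle three candidates at all correlations, and we prove nothing for rules that are not neutral.

\subsection{Outline of the Proof}

Suppose $f$ is neutral and $\Stab_\rho f\geq s_m(\rho)$. As in \cite{Lu}, we first show that $f$ is close to some $P^v$, and then we rule out small perturbations. When $\rho$ is small, all neutral rules have nearly the same stability. So every error term has to carry a factor of $\rho$.

Let $q=\E[f_1\mid X_1]$ be the chance that candidate $1$ wins, given only that candidate's data. Border's inequality \cite{Border} says that $q$ is majorized by its counterpart for plurality. In Section \ref{secborder} we show that this remains almost true after conditioning on a noisy copy of $X_2,\ldots,X_m$. It follows that $q$ is nearly extremal for Borell's inequality. In Section \ref{secclose}, a quantitative isoperimetric inequality then shows that $f$ is close to some $P^v$.

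In Section \ref{secvar} we bound the second variation at $P^v$. Translations are almost eigenfunctions of the second variation, with eigenvalue $1/\rho$ \cite{HT}. Neutrality excludes them. Rotations of $v$ have eigenvalue $1$, and a good choice of $v$ excludes these. We show that the remaining neutral perturbations have eigenvalue at most $\rho+o(1)$, using log-concavity of the Gaussian kernel on pairs of interfaces. Section \ref{secproof} controls the nonlinear errors.

\section{Preliminaries and Notation}

Through Section \ref{secproof}, $m$ is larger than an absolute constant, $\rho$ is as in Theorem \ref{main}, and $f$ is neutral.

\textbf{Summary of Notation}.
\begin{itemize}
\item $\varphi$ and $\Phi$ are the standard normal density and distribution function, and $\bP=1-\Phi$.
\item $L=\log m$ and $\sigma=L^{-1/7}$, so that $\rho\leq1-\sigma$.
\item $t$ solves $\bP(t)=1/m$. So $t^2=2L+O(\log L)$, and $\varphi(t)$ is comparable to $t/m$.
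\item $\alpha=1/(1+\rho)$, $N=m^{-2\alpha}$ and $\kappa=\rho/(1-\rho^2)$. Note that $2\alpha-1\geq\sigma/2$.
\item $c,C$ are positive absolute constants, and $\Xi$ is a factor of the form $e^{C\sqrt L}$. Each may change from one occurrence to the next.
\item $g^\sharp$ is the nondecreasing function on $\R$ with the same Gaussian distribution as $g$.
\item Brackets without a subscript have correlation $\rho$. Integrals and $L^p$ norms are Gaussian unless another measure is shown.
\end{itemize}
The factor $\Xi$ absorbs $L^C$, $e^{Ct}$ and $e^{C/\sigma}$. Since $\sigma^3L=L^{4/7}$, it is in turn absorbed by $m^{-c\sigma^j}$ for $j\leq3$, after decreasing $c$.

\begin{theorem}[\embolden{Known Gaussian Inequalities}]\label{known}\
\begin{itemize}
\item[(a)] \cite{Nelson} $\|T_rg\|_2\leq\|g\|_{1+r^2}$ for $0\leq r\leq1$. Equivalently, $[g]_r\leq\|g\|_{1+r}$.
\item[(b)] \cite{Borell} $[g,h]\leq[g^\sharp,h^\sharp]$ for $g,h\colon\R^k\to[0,1]$.
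\item[(c)] \cite{BL} If $0<\gamma(F)<1$, then $\Phi^{-1}(T_\rho1_F)$ is $\rho/\sqrt{1-\rho^2}$-Lipschitz. If $b$ is $1$-Lipschitz, then so is $b^\sharp$, by Gaussian isoperimetry.
\item[(d)] \cite[Main Theorem]{BBJ} Let $\gamma(G)=\bP(y)$. Normalize Gaussian perimeter so that a half space of this measure has perimeter $\varphi(y)$. Then
$$\varphi(y)-\Big|\int_Gx\,\d\gamma\Big|\leq C(1+y^2)(\Per(G)-\varphi(y)).$$
\end{itemize}
\end{theorem}

The next lemma supplies most of our factors of $\rho$. Put $\rho'=\max(\rho,1/L)$ and $\alpha'=1/(1+\rho')$. Then $m^{-2\alpha'}\leq e^2N$ and $2\alpha'-1\geq\sigma/2$.

\begin{lemma}[\embolden{Functions of Mean Zero}]\label{meanzero}
If $\int g=0$, then $|[g,h]|\leq\rho L[g]_{\rho'}[h]_{\rho'}$. If also $|g|,|h|\leq1$, $\|g\|_1\leq m^{-1-c\sigma}$ and $\|h\|_1\leq1/m$, then $|[g,h]|\leq\rho Nm^{-c\sigma}$, with a smaller $c$.
\end{lemma}
\begin{proof}
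Expand in Hermite polynomials, and use $\rho^d\leq\rho L(\rho')^d$ for $d\geq1$. Then apply Theorem \ref{known}(a), which gives $[g]_{\rho'}\leq\|g\|_1^{\alpha'}$ when $|g|\leq1$.
\end{proof}

\begin{lemma}[\embolden{Gaussian Maxima}]\label{maxima}
Take $n\in\{m-1,m\}$ independent standard normals. Their maximum is below $t-1$ with probability at most $\exp(-ce^{t})$, and above $(1+\sigma)t$ with probability at most $m^{-c\sigma}$. The largest two are within $\eta$ of each other with probability at most $C\eta\sqrt L$.
\end{lemma}
\begin{proof}
The first two claims follow from $\bP(y+h)\leq e^{-yh}\bP(y)$ for $y,h\geq0$. Let $M$ be the maximum of $n-1$ normals. The last probability is at most $n\eta(\E\varphi(M)+\P(M<0))$. Finally, $n\E\varphi(M)$ is the expected maximum of $n$ normals, which is at most $\sqrt{2L}$.
\end{proof}

\section{Noise Stability and Border's Inequality}\label{secborder}

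Let $q=\E[f_1\mid X_1]$, a function on $\R^k$, and let $q_*=\Phi^{m-1}$. For $g\colon\R^k\to[0,1]$ and $0\leq\Lambda\leq m$, define
$$Z_\Lambda(g)=m\sup\Big\{\int\tau g\colon\ 0\leq\tau\leq1,\ \int\tau=\Lambda/m\Big\}.$$
Then $Z_\Lambda(q_*)=1-(1-\Lambda/m)^m\geq1-e^{-\Lambda}$. For any $\tau_1,\ldots,\tau_m\in[0,1]$,
\begin{equation}\label{union}
\sum_if_i\tau_i\leq\max_i\tau_i\leq1-\prod_i(1-\tau_i).
\end{equation}
Taking $\tau_i=\tau(X_i)$ and averaging gives Border's inequality \cite{Border}:
\begin{equation}\label{border}
Z_\Lambda(q)\leq Z_\Lambda(q_*),\qquad\forall\,0\leq\Lambda\leq m.
\end{equation}

\begin{lemma}[\embolden{Approximate Majorization}]\label{major}
Let $g\colon\R^k\to[0,1]$, $A=m\int g$ and $\zeta=\sup_\Lambda(Z_\Lambda(g)-Z_\Lambda(q_*))$. Let $H$ be the upper half line of measure $\zeta/m$. Then $\int(g^\sharp-q_*)h\leq\int_Hh$ for every bounded nondecreasing $h\geq0$, and
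$$[g]^2\leq[q_*]^2+2N(\zeta(1+A))^\alpha.$$
\end{lemma}
\begin{proof}
If $H'$ is an upper half line, then $\int_{H'}(g^\sharp-q_*)\leq\min(\zeta/m,\gamma(H'))=\gamma(H\cap H')$. Integrating over the level sets of $h$ proves the first claim. Now take $h=T_\rho(g^\sharp+q_*)$. By Theorem \ref{known}(b), $[g]^2-[q_*]^2\leq[1_H,g^\sharp+q_*]$. Theorem \ref{known}(a) bounds the right side.
\end{proof}

Write $T_r'$ for the noise operator acting only on $X_2,\ldots,X_m$. Fix $r$ with $r^4=1-\sigma/2$. For $w\in(\R^k)^{m-1}$, define functions on $\R^k$ by
$$U_w=T_r'f_1(\cdot,w),\qquad V_w=T_{r^2}'f_1(\cdot,w).$$
By neutrality, both are symmetric in the $m-1$ blocks of $w$.

\begin{lemma}[\embolden{Key Lemma, Conditional Border Inequality}]\label{cond}
Let $A(w)$ and $\zeta(w)$ be the numbers of Lemma \ref{major} for $g=V_w$. Then $\|A-1\|_2+\|\zeta\|_2\leq m^{-c\sigma}$.
\end{lemma}
\begin{proof}
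Let $Y,W$ be $r$-correlated standard Gaussians in $(\R^k)^m$, and let $W_{-i}$ be $W$ without its $i$th block. Put $a=1/(1+r^2)$, so that $a-1/2\geq c\sigma$.

Let $\beta^0$ be a symmetric function of $m-1$ blocks. Put $\beta=T_r\beta^0$, $\beta_i=\beta(W_{-i})$ and $\overline\beta=\frac1m\sum_i\beta_i$. The influences of the blocks on $\beta$ are equal, and their sum is at most $\|\beta^0\|_2^2\sup_ddr^{2d}\leq\|\beta^0\|_2^2/(1-r^2)$. Comparing $\beta_i$ and $\beta_j$ with their common average over $W_i,W_j$, we get
\begin{equation}\label{infl}
\|\beta_i-\overline\beta\|_2\leq\Xi m^{-1/2}\|\beta^0\|_2.
\end{equation}
Since $\sum_i(T_rf_i-1/m)=0$ and $\|T_rf_i\|_2\leq m^{-a}$,
$$\int\beta^0(A-1)=\sum_i\E\big[(\beta_i-\overline\beta)(T_rf_i(W)-1/m)\big]\leq\Xi m^{1/2-a}\|\beta^0\|_2.$$
The choice $\beta^0=A-1$ gives $\|A-1\|_2\leq m^{-c\sigma}$.

Now fix $0<\Lambda\leq L$. Let $\tau(\cdot,w)$ attain $Z_\Lambda(U_w)$. We take it to be $1$ above the relevant quantile of $U_w$, constant at that quantile, and $0$ below. It is then measurable and symmetric in $w$. Define
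$$p_i=\E[\tau(Y_i,W_{-i})\mid W],\qquad h_i=\E[(f_i(Y)-e^{-\Lambda})\tau(Y_i,W_{-i})\mid W].$$
Then $|h_i|\leq p_i$, and Theorem \ref{known}(a) in the $i$th block gives $\|p_i\|_2\leq(\Lambda/m)^a$. Also,
$$m\,\E[h_i\mid W_{-i}]=Z_\Lambda(U_{W_{-i}})-\Lambda e^{-\Lambda}.$$
Given $W$, the blocks $Y_i$ are independent. So \eqref{union} implies
\begin{align*}
\sum_ih_i&\leq1-\prod_i(1-p_i)-e^{-\Lambda}\sum_ip_i\\
&\leq1-e^{-\sum_ip_i}-e^{-\Lambda}\sum_ip_i+\sum_ip_i^2
\leq1-e^{-\Lambda}-\Lambda e^{-\Lambda}+\sum_ip_i^2.
\end{align*}
The last step is the tangent line bound for $1-e^{-z}$ at $z=\Lambda$.

Suppose $0\leq\beta^0\leq1$. Multiply by $\overline\beta$, take expectations, and replace each $\overline\beta h_i$ by $\beta_ih_i$ using \eqref{infl}. This gives
$$\int\beta(w)\big(Z_\Lambda(U_w)-1+e^{-\Lambda}\big)\d\gamma(w)\leq m\|p_1\|_2^2+\Xi m^{1/2}\|p_1\|_2\leq m^{-c\sigma}.$$
Since $Z_\Lambda$ is convex, $Z_\Lambda(V_w)$ is at most $T_r$ applied to $w\mapsto Z_\Lambda(U_w)$. Let $\beta^0$ indicate that $Z_\Lambda(V_w)>1-e^{-\Lambda}$. We conclude that, for an absolute $c_1>0$,
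$$\int\big(Z_\Lambda(V_w)-Z_\Lambda(q_*)\big)_+\,\d\gamma(w)\leq m^{-c_1\sigma}.$$

Sum this over a grid in $[0,L]$ of spacing about $m^{-c_1\sigma/2}$. Between grid points, $Z_\Lambda(V_w)$ is nondecreasing and $Z_\Lambda(q_*)$ is $1$-Lipschitz. For $\Lambda\geq L$, their difference is at most $A-1+1/m$. Therefore $\int\zeta\leq m^{-c\sigma}$. Finally $0\leq\zeta\leq A$, so $\|\zeta\|_2^2\leq\int\zeta+\|\zeta\|_2\|A-1\|_2$.
\end{proof}

\begin{lemma}[\embolden{Removing the Other Candidates}]\label{remove}
If $\Stab_\rho f\geq s_m(\rho)$, then
$$[q]^2\geq[q_*]^2-\rho Nm^{-c\sigma}.$$
\end{lemma}
\begin{proof}
Let $F(z)$ be the stability of $f_1$ when $X_1$ has correlation $\rho$ and the other blocks have correlation $z$. This is a power series with nonnegative coefficients, with $F(0)=[q]^2$ and $F(\rho)=[f_1]^2$. The same observation for $P^v$ gives $s_m(\rho)/m\geq[q_*]^2$. Hence $F(\rho)\geq[q_*]^2$. By Lemmas \ref{major} and \ref{cond},
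$$F(r^4)=\int[V_w]^2\,\d\gamma(w)\leq[q_*]^2+2N(\|\zeta\|_2\|1+A\|_2)^\alpha\leq[q_*]^2+Nm^{-c\sigma}.$$
Convexity gives $F(0)\geq[q_*]^2-\rho(r^4-\rho)^{-1}Nm^{-c\sigma}$, and $r^4-\rho\geq\sigma/2$.
\end{proof}

\section{Near Maximizers are Close to Plurality}\label{secclose}

We now need a stability estimate for Borell's inequality, relative to the measure of a small set. An estimate of this kind is \cite[Theorem 15.1]{Lu}. The argument below gives the dependence on $\rho$ and $m$ that we require.

\begin{lemma}[\embolden{Closeness to a Simplex Partition}]\label{close}
If $\Stab_\rho f\geq s_m(\rho)$, then $\|f_1-P_1^v\|_1\leq m^{-1-c\sigma}$ for some unit vector $v\in\R^k$.
\end{lemma}
\begin{proof}
In this proof, $\cE$ denotes a quantity of the form $\rho Nm^{-c\sigma}$. Let $J=[t,t+1/t]$. On $J$ we have $q_*'\geq ct$, and $\varphi$ is comparable to $t/m$. Put
$$\chi_s(x)=T_\rho1_{(s,\infty)}(x)=\Phi\Big(\frac{\rho x-s}{\sqrt{1-\rho^2}}\Big).$$
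If $s\in J$ and $|x-t|\leq2$, then $(s-\rho x)^2/(2(1-\rho^2))=(2\alpha-1)L+O(\sqrt L)$. So
\begin{equation}\label{slope}
\rho mN/\Xi\leq\chi_s'(x)\leq\Xi\rho mN.
\end{equation}
The lower bound extends to $t-2\leq x\leq(1+\sigma)t$, because $\chi_s'$ increases up to $s/\rho$.

Write $H_y^v=\{x\in\R^k\colon\langle x,v\rangle>y\}$. For $y\in J$ and any set $E$, removing a thin slab around $\partial H_y^v$ shows that
\begin{equation}\label{slab}
\int_E\min(|\langle x,v\rangle-y|,1)\,\d\gamma\leq m^{-1-c\sigma}\quad\Longrightarrow\quad\gamma(E)\leq m^{-1-c\sigma/3}.
\end{equation}

\textit{Step 1. A nearly optimal test set.} Let $d(s)=\int_s^\infty(T_\rho q_*-(T_\rho q)^\sharp)\,\d\gamma$. Let $F_s$ be a set of measure $\bP(s)$ on which $T_\rho q$ is largest. Then $d(s)=\int q_*\chi_s-[q,1_{F_s}]$. This is nonnegative by Theorem \ref{known}(b), \eqref{border} and Lemma \ref{major}. The last two also give $[q]^2\leq\int q^\sharp(T_\rho q)^\sharp\leq\int q_*(T_\rho q)^\sharp$. So, by Lemma \ref{remove},
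$$\int_\R d(s)q_*'(s)\,\d s=[q_*]^2-\int q_*(T_\rho q)^\sharp\leq\cE.$$
Fix $s\in J$ with $d(s)\leq\cE$. Write $F=F_s$ and $\chi=\chi_s$.

\textit{Step 2. A nearly linear rearrangement.} By Theorem \ref{known}(c), $T_\rho1_F=\chi(b)$, where $b$ and $b^\sharp$ are $1$-Lipschitz. Let $e(y)=\int_y^\infty(\chi-\chi(b^\sharp))\,\d\gamma$. Theorem \ref{known}(b) gives $e\geq0$. As in Step 1,
$$\int_\R e(y)q_*'(y)\,\d y=\int q_*\chi-\int q_*\chi(b^\sharp)\leq d(s)\leq\cE.$$
Cut $J$ into seven equal intervals. In the four odd-numbered ones, choose $y_1<y_2<y_3<y_4$ with $e(y_j)\leq\cE$. The mean value theorem gives $z_1\in(y_1,y_2)$ and $z_2\in(y_3,y_4)$ with $|e'(z_j)|\leq\cE$. By \eqref{slope}, $|z_j-b^\sharp(z_j)|\leq m^{-c\sigma}$. Now $y-b^\sharp(y)$ is monotone, and $y_2\in[z_1,z_2]$. Using \eqref{slope} again,
\begin{equation}\label{window}
|y-b^\sharp(y)|\leq m^{-c\sigma},\qquad e(y)\leq\cE,\qquad\forall\,y\in[z_1,z_2].
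\end{equation}

\textit{Step 3. A level set near a half space.} Put $\lambda_j=b^\sharp(z_j)$. By the coarea formula, \eqref{window}, and $z_2-z_1\geq1/(7t)$,
$$\int_{\lambda_1}^{\lambda_2}\Per\{b>\lambda\}\,\d\lambda\leq\Phi(z_2)-\Phi(z_1)\leq(1+m^{-c\sigma})\int_{\lambda_1}^{\lambda_2}\varphi(\lambda)\,\d\lambda.$$
So some $G=\{b>\lambda\}$ with $\lambda_1<\lambda<\lambda_2$ has perimeter at most $(1+m^{-c\sigma})\varphi(\lambda)$. Its measure is $\bP(y)$, where $y\in[z_1,z_2]$ and $b^\sharp(y)=\lambda$. Thus $\Per(G)\leq(1+m^{-c\sigma})\varphi(y)$. Let $v$ be the direction of $\int_Gx\,\d\gamma$. By Theorem \ref{known}(d),
$$\int_{G\triangle H_y^v}|\langle x,v\rangle-y|\,\d\gamma=\varphi(y)-\Big|\int_Gx\,\d\gamma\Big|\leq m^{-1-c\sigma}.$$
By \eqref{slab}, $\gamma(G\triangle H_y^v)\leq m^{-1-c\sigma}$.

\textit{Step 4. Returning to $F$.} We have $[1_G,1_F]=[1_{H_y^v},1_{H_s^v}]-e(y)$. By Lemma \ref{meanzero}, replacing $G$ by $H_y^v$ costs at most $\cE$. Since $\gamma(F)=\gamma(H_s^v)$,
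$$\int_{F\triangle H_s^v}|\chi_y(\langle x,v\rangle)-\chi_y(s)|\,\d\gamma=[1_{H_y^v},1_{H_s^v}-1_F]\leq\cE.$$
By \eqref{slope} and \eqref{slab}, $\gamma(F\triangle H_s^v)\leq m^{-1-c\sigma}$.

\textit{Step 5. Returning to $f$.} Step 1 and Lemma \ref{meanzero} now give $[q,1_{H_s^v}]\geq\int q_*\chi-\cE$. With $x_i=\langle X_i,v\rangle$, this reads
$$\E\sum_if_i(X)\big(\chi(\max_jx_j)-\chi(x_i)\big)\leq m\cE.$$
Let $0<\eta<1$. Suppose the maximum lies in $[t-1,(1+\sigma)t]$ and leads by at least $\eta$. Then the last bracket is at least $\eta\rho mN/\Xi$ for every losing $i$. By Lemma \ref{maxima},
$$\frac m2\|f_1-P_1^v\|_1=\E\sum_if_i(1-P_i^v)\leq m^{-c\sigma}/\eta+C\eta\sqrt L.$$
Optimizing $\eta$ completes the proof.
\end{proof}

\section{First and Second Variation}\label{secvar}

Fix a unit vector $v$, and write $X_i=(x_i,\xi_i)$ with $x_i=\langle X_i,v\rangle$ and $\xi_i\in v^\perp$. Put $P=P^v$ and $u_i=T_\rho P_i$. These depend only on $x\in\R^m$. Let $x'=(x_2,\ldots,x_m)$, let $M=\max_{j\geq2}x_j$, and let $\tau_{ij}$ be the transposition of $i$ and $j$. The kernel of $T_\rho$ on $\R^m$, with respect to $\gamma$, is
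$$K(x,y)=(1-\rho^2)^{-m/2}\exp\big(\kappa\langle x,y\rangle-\rho\kappa(|x|^2+|y|^2)/2\big).$$

Let $\Sigma_{1j}=\{x\colon x_1=x_j=M\}$, and let $\omega_{1j}$ be $2^{-1/2}$ times Gaussian surface measure on $\Sigma_{1j}$. In the coordinates $x'$, the measure $\omega=\sum_{j\geq2}\omega_{1j}$ equals $\varphi(M)\,\d\gamma(x')$. In particular, $\omega_{12}$ has mass at most $\Xi/m^2$.

Any $x$ can be written as $x=\overline x+\frac g2(e_1-e_2)$, with $\overline x_1=\overline x_2$ and $g=x_1-x_2$. Where $\overline x\in\Sigma_{12}$, we have $\d\gamma(x)=e^{-g^2/4}\,\d g\,\d\omega_{12}(\overline x)$. For all $x$ and $y$,
\begin{equation}\label{ratio}
K(x,y)=K(\overline x,y)\exp\big(\kappa g(y_1-y_2)/2-\rho\kappa g^2/4\big).
\end{equation}
Let $D(\overline x)$ be the derivative of $u_1-u_2$ in $g$ at $g=0$. By symmetry it equals $(\partial_1-\partial_2)u_1(\overline x)$. As measures, $(\partial_1P_1)\gamma=\omega$ and $(\partial_2P_1)\gamma=-\omega_{12}$. Therefore
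\begin{equation}\label{Dform}
D=\rho\Big(2D_2+\sum_{j\geq3}D_j\Big),\qquad D_j(x)=\int K(x,y)\,\d\omega_{1j}(y).
\end{equation}

\subsection{The Cost of Changing the Winner}

\begin{lemma}[\embolden{The First Variation}]\label{gap}
If $g=x_1-x_2\geq0$, then
\begin{equation}\label{exactgap}
(u_1-u_2)(x)\geq e^{-\kappa g^2}gD(\overline x).
\end{equation}
There is a symmetric set $\cB\subseteq\R^{m-1}$ with $\gamma(\cB)^{\sigma/2}\leq m^{-10}$, outside of which $M\geq t-1$ and $\|x'\|_\infty\leq L-1$, with the following property. Put $w(x')=m^{-2}$ on $\cB$ and $w(x')=1$ elsewhere. Then $D\geq w\rho mN/\Xi$ on $\Sigma_{12}$. Moreover, whenever $M$ lies between $x_1$ and $x_j$, endpoints included,
\begin{equation}\label{crudegap}
|u_1-u_j|(x)\geq w(x')\,\frac{\rho mN}{\Xi}\min(|x_1-x_j|,1).
\end{equation}
\end{lemma}
\begin{proof}
Since $u_2(x)=u_1(\tau_{12}x)$, \eqref{ratio} gives
$$(u_1-u_2)(x)=2e^{-\rho\kappa g^2/4}\int P_1(y)K(\overline x,y)\sinh\big(\kappa g(y_1-y_2)/2\big)\,\d\gamma(y).$$
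This proves \eqref{exactgap}. It also shows that $D(\overline x)=\kappa\E[(Y_1-Y_2)P_1(Y)]$, where $Y$ is Gaussian with mean $\rho\overline x$ and covariance $(1-\rho^2)I$. So, for any $z\in\R$,
\begin{equation}\label{Dlow}
D(\overline x)\geq\rho\,\P(Y_1\geq z+1)\Big(1-\sum_{l\geq2}\P(Y_l>z)\Big).
\end{equation}

Let $p(y)=\bP\big((t+1-\rho\min(y,t))/\sqrt{1-\rho^2}\big)$. Define $\cB$ to be the set where $M<t-1$, or $\|x'\|_\infty>L-1$, or $\sum_{l\geq2}p(x_l)>1/2$. This sum has independent terms, each at most $p(t)\leq m^{-c\sigma}$. Its mean is at most $m\bP(t+1)\leq e^{-t}$. By Chernoff's bound, it exceeds $1/2$ with probability at most $\exp(-c/p(t))$. With Lemma \ref{maxima}, we get $\gamma(\cB)\leq e^{-L^2/3}$.

For \eqref{crudegap} we may take $j=2$. The function $u_1-u_2$ increases in $x_1$ and decreases in $x_2$. So we may move $x_1$ and $x_2$ toward each other until their distance is at most $1$, keeping the original value $M$ between them. Then $|\overline x_1-M|\leq1/2$, and $\overline x_l=x_l$ for $l\geq3$. By \eqref{exactgap}, it remains to bound $D$ at such points.

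If $x'\notin\cB$, take $z=\rho(M+1)+(1-\rho)t+1\geq t+1$. Then $\P(Y_l>z)\leq p(\overline x_l)$, so the sum in \eqref{Dlow} is at most $1/2+p(t)\leq2/3$. Also
$$\P(Y_1\geq z+1)\geq\bP\Big(\frac{(1-\rho)t+4}{\sqrt{1-\rho^2}}\Big)\geq mN/\Xi.$$
If $x'\in\cB$, take $z=\rho(M+1)+\sqrt{1-\rho^2}(t+1)$. The sum is at most $1/2$, and $\P(Y_1\geq z+1)\geq\bP(t+C/\sqrt\sigma)\geq m^{-2}$. This suffices, since $mN\leq1$.
\end{proof}

We extend the brackets to signed measures on $(\R^k)^m$ by integrating the noise kernel against both measures. A function $\psi$ is identified with $\psi\gamma$. The bracket is positive semidefinite on measures $\nu$ with $[\,|\nu|\,]<\infty$.

\begin{lemma}[\embolden{Trace Inequality}]\label{trace}
Let $r\in\{\rho,\rho'\}$ and $a=1/(1+r)$. Write $z=(x',\xi)$, and suppose $\d\nu=\d\nu_z(x_1)\,\d\gamma(z)$. Then
$$[\nu]_r^2\leq\Xi\|\Psi\|_{1+r}^2,\qquad\Psi(z)=\int e^{(1-a)x_1^2/2}\,\d|\nu_z|(x_1).$$
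In particular, if $\Psi\leq C\ell(z)\varphi(M)^a1_S(x')$, then
\begin{equation}\label{sparse}
[\nu]_r^2\leq\Xi\,\omega(S)^{2a-1}\int\!\!\int_S\ell^2\,\d\omega\,\d\gamma(\xi).
\end{equation}
\end{lemma}
\begin{proof}
Since $2x_1y_1\leq x_1^2+y_1^2$, the one-dimensional kernel of $T_r$ is at most
$$(1-r^2)^{-1/2}e^{(1-a)(x_1^2+y_1^2)/2}.$$
So $[\nu]_r^2\leq\Xi[\Psi]_r^2$. Apply Theorem \ref{known}(a), and then H\"older's inequality.
\end{proof}

\subsection{The Second Variation}

The following bound is a spectral gap estimate for a two-block Gibbs sampler. See \cite{ALZ} for more general results of this type.

\begin{lemma}[\embolden{Log-Concave Pairs}]\label{gibbs}
Let $\Sigma\subseteq\R^d$ be convex with nonempty interior. Let $V$ be a quadratic polynomial with $\nabla^2V\geq I$, and let $\Gamma$ be a symmetric matrix of norm at most $r<1$. Let $(X,Y)$ have density proportional to $e^{-V(x)-V(y)+\langle\Gamma x,y\rangle}$ on $\Sigma\times\Sigma$. Then $Bg(x)=\E[g(Y)\mid X=x]$ has norm at most $r$ on square integrable functions of mean zero.
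\end{lemma}
\begin{proof}
We have $\nabla Bg(x)=\Gamma\,\mathrm{Cov}(g(Y),Y\mid X=x)$. By the Brascamp--Lieb variance inequality \cite{BrL}, every $1$-Lipschitz function of $Y$ has conditional variance at most $1$. So $B$ multiplies Lipschitz constants by at most $r$. Hence $\|B^ng\|_2=O(r^n)$ for Lipschitz $g$ of mean zero. Such $g$ are dense and $B$ is self-adjoint, so the spectral theorem applies.
\end{proof}

Let $\theta(x,\xi)$ be a function on $\Sigma_{12}\times(v^\perp)^m$ that is invariant under permutations fixing $1$ and $2$. Transfer it to $\Sigma_{1j}$ by $\theta_j(\tau_{2j}x,\tau_{2j}\xi)=\theta(x,\xi)$, and define
$$\nu_\theta=\sum_{j\geq2}\theta_j\,(\omega_{1j}\otimes\gamma),\qquad\cQ(\theta)=\frac{m-1}2\int\!\!\int D\theta^2\,\d\omega_{12}\,\d\gamma.$$
Call $\theta$ \textit{odd} if also $\theta(x,\tau_{12}\xi)=-\theta(x,\xi)$. For $b\in v^\perp$, the odd function $R_b=\langle b,\xi_1-\xi_2\rangle$ describes an infinitesimal rotation of $v$.

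\begin{lemma}[\embolden{Key Lemma, Second Variation of Neutral Perturbations}]\label{second}
Suppose $\cQ(\theta)<\infty$. Then $[\nu_\theta]^2\leq2\cQ(\theta)/\rho$. If $\theta$ is odd, there is $b\in v^\perp$ such that
$$[\nu_\theta-\nu_{R_b}]^2\leq(\rho+m^{-c\sigma})\cQ(\theta).$$
\end{lemma}
\begin{proof}
Consider the measures on $\Sigma_{12}\times\Sigma_{12}$ with densities $K(x,y)$ and $K(x,\tau_{23}y)$ relative to $\omega_{12}\otimes\omega_{12}$. They are symmetric, with marginals $\mu_0=D_2\omega_{12}$ and $\mu_1=D_3\omega_{12}$. Let $B_0,B_1$ be their conditional expectation operators. A subscript $i\in\{0,1\}$ on a norm or inner product refers, in this proof, to $L^2(\mu_i\otimes\gamma)$. Letting $T_\rho$ and $\tau_{23}$ act on $\xi$, symmetry and \eqref{Dform} give
\begin{align}
[\nu_\theta]^2/(m-1)&=\langle\theta,(B_0\otimes T_\rho)\theta\rangle_0+(m-2)\langle\theta,(B_1\otimes T_\rho\tau_{23})\theta\rangle_1,\label{form1}\\
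\cQ(\theta)/(m-1)&=\rho\|\theta\|_0^2+(m-2)\frac\rho2\|\theta\|_1^2.\label{form2}
\end{align}
The operators are contractions, which proves the first claim.

\textit{The spectrum of $B_1$.} Let $e=(e_1+e_2-2e_3)/\sqrt6$. Write points of the hyperplane $\{x_1=x_2\}$ as $x=x^\circ+x_ee$, with $x^\circ\perp e$. Then
$$\langle x,\tau_{23}y\rangle=\langle x^\circ,y^\circ\rangle-x_ey_e/2.$$
The set $\Sigma_{12}$ is convex. After rescaling by $\sqrt{1-\rho^2}$, Lemma \ref{gibbs} shows that $B_1$ has norm at most $\rho$ on functions of mean zero. Next, for a standard Gaussian $W$,
$$e^{\kappa\langle x^\circ,y^\circ\rangle}=e^{-\kappa(|x^\circ|^2+|y^\circ|^2)/2}\,\E e^{\sqrt\kappa\langle W,x^\circ+y^\circ\rangle}.$$
This writes our measure as a mixture of measures of the type in Lemma \ref{gibbs}, now with $r=\rho/2$. Each of them satisfies $\E g(X)g(Y)\geq-\frac12\E g(X)^2$. So the spectrum of $B_1$ lies in $[-1/2,1]$.

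\textit{The action of $\tau_{23}$.} Let $g(\xi)$ be odd under $\tau_{12}$, and let $\pi=\tau_{12}\tau_{23}$. Then
$$0\leq\|g+\pi g+\pi^2g\|_2^2=3\|g\|_2^2-6\langle g,\tau_{23}g\rangle.$$
So the compression of $\tau_{23}$ to odd functions has spectrum in $[-1,1/2]$. Its tensor product with $B_1$ is therefore at most $1/2$.

\textit{Degrees other than one.} Decompose an odd $\theta$ by Hermite degree $d$ in $\xi$. Both \eqref{form1} and \eqref{form2} split over the degrees, and degree $0$ vanishes. In degree $d\geq2$, the two inner products in \eqref{form1} are at most $\rho^d\|\theta\|_0^2$ and $\frac12\rho^d\|\theta\|_1^2$. So $[\nu_\theta]^2\leq\rho\cQ(\theta)$ in these degrees.

\textit{Degree one.} Here oddness forces $\theta=\langle h(x),\xi_1-\xi_2\rangle$ for a vector-valued $h$. Thus $\cQ(\theta)=(m-1)\int D|h|^2\,\d\omega_{12}$. The two inner products in \eqref{form1} equal $2\rho\langle h,B_0h\rangle_0$ and $\rho\langle h,B_1h\rangle_1$.

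The first of these is negligible. Apply \eqref{sparse} with $\ell=|h|$ to the measure $|h|(\omega_{12}\otimes\gamma)$, separately on $\cB$ and on its complement. On $\cB$ the factor $\omega(S)^{2\alpha-1}$ is at most $m^{-10}$. On the complement it is at most $\Xi(mN)^2$, since $\omega_{12}$ has mass at most $\Xi/m^2$. Now $1/m\leq mN\leq m^{-\sigma/2}$, so the lower bound on $D$ in Lemma \ref{gap} gives
\begin{equation}\label{samewall}
\rho\langle h,B_0h\rangle_0\leq m^{-c\sigma}\int D|h|^2\,\d\omega_{12},\qquad\forall\,h.
\end{equation}
For constant $h$, this and \eqref{Dform} show that $2\mu_0(\Sigma_{12})\leq(m-2)\mu_1(\Sigma_{12})$.

Let $b$ be the mean of $h$ under $\mu_1$. The last inequality gives $\cQ(R_b)\leq2\cQ(\theta)$, so $\cQ(\theta-R_b)\leq6\cQ(\theta)$. Apply \eqref{form1} to $\theta-R_b$. By \eqref{samewall}, its first term contributes at most $m^{-c\sigma}\cQ(\theta)$. For the second term,
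$$\rho\langle h-b,B_1(h-b)\rangle_1\leq\rho^2\|h\|_1^2=\rho\cdot\frac\rho2\|\theta\|_1^2,$$
so it contributes at most $\rho\cQ(\theta)$.
\end{proof}

\section{Proof of the Main Theorem}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\Stab_\rho f\geq s_m(\rho)$. We show that $f=P^v$ for some $v$. Choose a unit vector $v$ maximizing $[f_1,P_1^v]$, and use the notation of Section \ref{secvar}. Put $\delta=f_1-P_1$ and $\cH=-2[\delta,P_1]$. Then
\begin{equation}\label{expand}
0\leq(\Stab_\rho f-s_m(\rho))/m=[\delta]^2-\cH.
\end{equation}
Our choice of $v$ minimizes $\cH$. By Lemmas \ref{close} and \ref{meanzero}, there is an absolute $c_0>0$ with
\begin{equation}\label{Hsmall}
\cH\leq\rho Nm^{-c_0\sigma}.
\end{equation}
For $b\in v^\perp$, $P_1^{v+\eta b}$ indicates that $x_1>\max_{j\geq2}(x_j+\eta\langle b,\xi_j-\xi_1\rangle)$. Differentiating $\int P_1^{v+\eta b}T_\rho f_1$ at $\eta=0$ gives $[f_1,\nu_{R_b}]=0$. Also $[P_1,\nu_{R_b}]=0$, since $u_1$ does not depend on $\xi$. Hence
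\begin{equation}\label{gauge}
[\delta]\leq[\delta-\nu_{R_b}],\qquad\forall\,b\in v^\perp.
\end{equation}

Let $\psi_{ij}=P_if_j$ be the mass moved from candidate $i$ to candidate $j$. Then $\delta=\sum_{j\geq2}(\psi_{j1}-\psi_{1j})$ and $|\delta|=\sum_{j\geq2}(\psi_{j1}+\psi_{1j})$. By neutrality,
\begin{equation}\label{Hform}
\cH=\frac2m\sum_{i\neq j}\int\psi_{ij}(u_i-u_j)=\sum_{j\geq2}\int(\psi_{j1}+\psi_{1j})|u_1-u_j|.
\end{equation}
Where $\psi_{j1}+\psi_{1j}>0$, the number $M$ lies between $x_1$ and $x_j$. So \eqref{crudegap} gives
\begin{equation}\label{Hlow}
\int w|\delta|\min(|x_1-M|,1)\leq\sum_{j\geq2}\int w(\psi_{j1}+\psi_{1j})\min(|x_1-x_j|,1)\leq\frac{\Xi\cH}{\rho mN}.
\end{equation}

Put $\epsilon=m^{-c_0\sigma^2/8}$. Let $\psi_{ij}'$ be the restriction of $\psi_{ij}$ to the set where $x_j$ is the second largest coordinate, $x_i-x_j\leq\epsilon$, and $\|x\|_\infty\leq L$. Put $\delta'=\sum_{j\geq2}(\psi_{j1}'-\psi_{1j}')$ and $\delta''=\delta-\delta'$. By neutrality, both have mean zero.

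\textit{Step 1. The remainder $\delta''$.} We claim that
\begin{equation}\label{rem}
[\delta'']^2\leq m^{-c\sigma^3}\cH.
\end{equation}
Split $\delta''=\delta_1+\delta_2+\delta_3$. Here $\delta_1$ is the restriction to $x'\in\cB$. Outside $\cB$, $\delta_2$ collects the terms with $|x_1-x_j|>\epsilon$, and $\delta_3$ collects the others. Each is bounded in absolute value by $|\delta|\leq1$. By Lemma \ref{meanzero}, it suffices to show that $[\delta_i]_{\rho'}^2\leq m^{-c\sigma^3}\cH/\rho$ for $i=1,2,3$.

For $\delta_1$, we use Lemma \ref{trace} with $r=\rho'$. Fix $(x',\xi)$, and cut the $x_1$-axis at the integers. If $|\delta_1|$ has Lebesgue integral $\ell$ on one of these intervals, then $|\delta_1|\min(|x_1-M|,1)$ has integral at least $\ell^2/4$ there. By Cauchy--Schwarz over the intervals,
$$\Psi^2\leq C\Big(\sum_{n\geq0}e^{-\alpha'n^2+(n+1)^2/2}\Big)\int|\delta_1|\min(|x_1-M|,1)\,\d\gamma(x_1).$$
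The series is at most $e^{C/\sigma}$. H\"older's inequality and \eqref{Hlow} give
$$[\delta_1]_{\rho'}^2\leq\Xi\,\gamma(\cB)^{\sigma/2}\|\Psi\|_2^2\leq m^{-6}\cH/\rho.$$

For $\delta_2$, \eqref{Hlow} gives $\|\delta_2\|_1\leq\eta/m$, where $\eta=\Xi\cH/(\rho N\epsilon)$. By \eqref{Hsmall}, $\eta\leq m^{-c_0\sigma/2}$, so $\eta^{\sigma/2}\leq\epsilon^2$. By Theorem \ref{known}(a),
$$[\delta_2]_{\rho'}^2\leq e^2N\eta^{1+\sigma/2}\leq\Xi\epsilon\cH/\rho.$$

On the support of $\delta_3$ we have $\|x\|_\infty\leq L$. So a third coordinate must lie between $x_1$ and $x_j$. Thus $|x_1-M|\leq\epsilon$, and $x'$ lies in the set $S$ of points outside $\cB$ whose two largest coordinates are within $\epsilon$. By Lemma \ref{maxima}, $\omega(S)\leq\varphi(t-1)\gamma(S)\leq\Xi\epsilon/m$. Let $\ell=\int|\delta_3|\,\d x_1$. Since $\epsilon L\leq1$,
$$\Psi\leq C\ell\varphi(M)^{\alpha'},\qquad\int|\delta_3||x_1-M|\,\d\gamma(x_1)\geq c\,\ell^2\varphi(M).$$
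By \eqref{sparse} and \eqref{Hlow},
$$[\delta_3]_{\rho'}^2\leq\Xi(\epsilon/m)^{2\alpha'-1}\frac{\cH}{\rho mN}\leq\Xi\epsilon^{\sigma/2}\cH/\rho.$$
This proves \eqref{rem}.

\textit{Step 2. Moving $\delta'$ onto the interfaces.} For $\overline x\in\Sigma_{12}$, let
$$\theta^+(\overline x,\xi)=\int_\R\psi_{21}'\big(\overline x+\tfrac g2(e_1-e_2),\xi\big)e^{-g^2/4}\,\d g.$$
Define $\theta^-$ in the same way from $\psi_{12}'$. By neutrality, $\theta=\theta^+-\theta^-$ is odd. The measure $\nu_\theta$ is the image of $\delta'\gamma$ under the map $x\mapsto\overline x$ that averages the two largest coordinates.

If $0\leq a\leq1$, then $\int_0^\infty a(g)g\,\d g\geq\frac12(\int_0^\infty a(g)\,\d g)^2$. So \eqref{Hform} and \eqref{exactgap} imply
\begin{equation}\label{QH}
\cQ(\theta)\leq\cQ(\theta^+)+\cQ(\theta^-)\leq e^{\kappa\epsilon^2}\cH.
\end{equation}
For $x,y$ in the support of $\delta'$, \eqref{ratio} gives
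$$|K(x,y)-K(\overline x,y)-K(x,\overline y)+K(\overline x,\overline y)|\leq C\kappa\epsilon L\,K(\overline x,\overline y).$$
The kernel in $\xi$ is positive, and $\kappa\leq\rho/\sigma$. By the first claim of Lemma \ref{second} and \eqref{QH},
\begin{equation}\label{flatten}
[\delta'-\nu_\theta]^2\leq C\kappa\epsilon L\,[\nu_{\theta^++\theta^-}]^2\leq\Xi\epsilon\cH.
\end{equation}

\textit{Step 3. Conclusion.} Take $b$ from Lemma \ref{second}. By \eqref{gauge}, \eqref{rem}, \eqref{QH} and \eqref{flatten},
$$[\delta]^2\leq\big([\nu_\theta-\nu_{R_b}]+[\delta'-\nu_\theta]+[\delta'']\big)^2\leq(\rho+m^{-c\sigma^3})\cH\leq(1-\sigma/2)\cH.$$
Comparing with \eqref{expand} gives $\cH=0$. By \eqref{Hlow}, $\delta=0$ almost everywhere. So $f=P^v$ by neutrality.
\end{proof}

\section{From Gaussian Rules to Elections}

\begin{proof}[Proof of Theorem \ref{maind}]
Fix $m$ and $\rho<1$ such that $\Stab_\rho\leq s_m(\rho)$ for all neutral Gaussian rules. We deduce Conjecture \ref{pis} by the usual invariance argument \cite{MOO,IM}, checking that it preserves neutrality.

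Let $\Pi$ be the orthogonal projection onto $E=\{y\in\R^m\colon\sum_iy_i=0\}$. Encode the $l$th vote as $\sqrt m\,\Pi e_{\omega_l}$, which has mean zero and covariance $\Pi$. A rule $f$ has a unique expression as a polynomial $Q\colon E^n\to\R^m$ that is affine in each encoded vote. By uniqueness, $\sum_iQ_i=1$ identically, and $Q$ commutes with permutations of the candidates when $f$ is neutral.

Fix $\eta>0$, and form $Q^\eta$ by multiplying the degree $d$ part of $Q$ by $(1-\eta)^d$. For $X\in(\R^n)^m$, let $G(X)$ be the value of $Q^\eta$ at the vectors $\Pi(X_{1,l},\ldots,X_{m,l})$, $1\leq l\leq n$. Matching second moments gives
$$\sum_i[G_i]_\rho^2=S_{\rho(1-\eta)^2}f\geq S_\rho f-2\eta/(1-\rho).$$
By \cite[Theorem 3.20]{MOO}, for fixed $m$ and $\eta$, the quantity $\E\,\mathrm{dist}(G_i,[0,1])^2$ tends to zero with the largest influence $\tau$, uniformly in $n$ and $f$. Let $F(X)$ be the point of $\Delta_m$ nearest to $G(X)$. Then $F$ is neutral. Since $\sum_iG_i=1$, we have $\|F-G\|_2\to0$ as $\tau\to0$. Therefore
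$$S_\rho f\leq\Stab_\rho F+\frac{2\eta}{1-\rho}+o_\tau(1)\leq s_m(\rho)+\frac{2\eta}{1-\rho}+o_\tau(1).$$
Choosing $\eta$ and then $\tau$ proves Conjecture \ref{pis} for this $m$ and $\rho$.

The first assertion now follows from Theorem \ref{main}. Enlarge $m_0$ so that $(\log m_0)^{-1/7}\leq1/2$. Each of the finitely many $m<m_0$ has its own interval $(0,\rho_m)$ of validity. This is \cite[Theorem 4.4]{MOO} for $m=2$, \cite{HT} for $m=3$, and Theorem \ref{lu}(a) with the argument above for $m\geq4$. Take $\rho_0=\min(1/2,\rho_2,\ldots,\rho_{m_0-1})$.
\end{proof}

\end{document}
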